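\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath,mathrsfs,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ass}[defi]{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\scrI}{\mathscr{I}}
\newcommand{\limJ}{\bar{\mathscr{J}}}
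\newcommand{\dT}{\mathsf{d}_T}
\newcommand{\dv}{\overline\partial}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Optimal rate in the diffusive limit]{Kac and Fourier-Cattaneo equations: entropy-free estimates, $\Gamma$-convergence, and the optimal rate in the diffusive limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the rate functional of the Kac process, which underlies the Fourier-Cattaneo system, approaches that of the heat equation in the diffusive limit. If $\eps$ is the mean free path, the sublevel sets at height $r$ of the two functionals are at Hausdorff distance at most $K\eps(1+r)$, and this is optimal in both $\eps$ and $r$. The constant depends neither on the time horizon nor on the initial datum, which may be any probability measure. The estimate holds for a class of velocity-jump processes in every dimension, on the torus and on the whole space. It implies full $\Gamma$-convergence, and so strengthens the liminf inequality of Montefusco, Sharma and Tse. The main tool is a version of the FIR inequality that involves no entropy of the initial datum.
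\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Cattaneo's correction of the Fourier law gives heat a finite speed of propagation. In one dimension it leads to the \emph{Fourier-Cattaneo} (FC) system
\begin{equation}\label{eq:FC}
 \partial_t\rho=-\partial_x\omega\,,\qquad \partial_t\omega=-V^2\partial_x\rho-2\lambda\,\omega\,.
\end{equation}
This system describes the density and flux of particles that move with speed $V$ and reverse direction at rate $\lambda$ \cite{Kac74}. When $V,\lambda\to\infty$ with $\alpha=V^2/(2\lambda)$ fixed, its solutions approach those of $\partial_t\rho=\alpha\,\partial_x^2\rho$.

Montefusco, Sharma and Tse \cite{MST22} studied this limit for the large-deviation rate functional of the particles, which assigns a cost to every fluctuation around \eqref{eq:FC}. On the one-dimensional torus, and for initial data of uniformly bounded entropy, they proved that sequences of bounded cost are compact and satisfy a liminf inequality towards the rate functional of the heat equation \cite[Proposition~4.4, Theorem~4.7]{MST22}. Their result provides no recovery sequence and no rate. They name singular data, the whole line and higher dimensions as extensions to be carried out.

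In this article we prove a two-sided estimate, of optimal order, that covers all these cases. Every fluctuation of either system lies within a multiple of the mean free path of a fluctuation of the other system whose cost is no larger.

\subsection{Stochastic model}\label{sec:model}
A particle has a position $x$ in $\X=\R^d/\mathsf Z$, where $\mathsf Z$ is a discrete subgroup of $\R^d$; this includes $\T^d$ and $\R^d$. It also has a state $v$ in a compact metric space $\V$. It moves with velocity $\eps^{-1}b(v)$, and $v$ jumps according to the kernel $\eps^{-2}\kappa(v,dv')$. We set $\Omega=\X\times\V$ and
\[
 \dv\phi(v,v')\coloneqq\phi(v')-\phi(v)\,,\qquad L\phi(v)\coloneqq\int_\V\dv\phi(v,v')\,\kappa(v,dv')\,.
\]
The following is assumed throughout.

\begin{ass}\label{ass}
The map $b\colon\V\to\R^d$ is continuous, and $\kappa(v,\cdot)$ is a finite measure that depends narrowly continuously on $v$. There is $m\in\calP(\V)$ such that
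\begin{enumerate}
\item the adjoint $L^*$ of $L$ in $L^2(m)$ is given by a kernel of the same type, and both $e^{tL}(v,\cdot)$ and $e^{tL^*}(v,\cdot)$ converge to $m$ in total variation as $t\to\infty$, uniformly in $v$;
\item $m(b)=0$, and $m(b\otimes b)$ is positive definite.
\end{enumerate}
\end{ass}

Reversibility is not required. Condition (1) holds for every irreducible chain on a finite set, such as the planar four-velocity model in \cite[Section~1.1]{MST22}. It also holds for $\kappa(v,dv')=k(v,v')\,m(dv')$ with $k$ continuous, symmetric and positive, such as run-and-tumble motion with velocities on a sphere. The \emph{Kac process} is the case
\begin{equation}\label{eq:Kac}
 d=1\,,\qquad \V=\{-1,1\}\,,\qquad b(v)=v\,,\qquad \kappa(v,\cdot)=\tfrac1{2\alpha}\delta_{-v}\,,\qquad \eps=1/V\,.
\end{equation}
The corrector, the diffusion matrix and its symmetric part are
\begin{equation}\label{eq:A}
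 \chi\coloneqq\int_0^\infty e^{tL}b\,dt\,,\qquad A\coloneqq m(\chi\otimes b)\,,\qquad A_s\coloneqq\tfrac12(A+A^\top)\,.
\end{equation}
For the Kac process, $\chi=\alpha v$ and $A=\alpha$.

\subsection{Outline of results}
For $\sigma\in\calP(\Omega)$ write $\sigma[h](dx)\coloneqq\int_\V h(v)\,\sigma(dxdv)$ and $\sigma\kappa\coloneqq\sigma(dxdv)\,\kappa(v,dv')$. A curve $\sigma_t$ has \emph{density} $\rho_t\coloneqq\sigma_t[1]$ and \emph{flux} $\omega_t\coloneqq\eps^{-1}\sigma_t[b]$. We compare the functionals
\begin{align}
 \scrI^\eps(\sigma,j)&=\int_0^T\Ent\bigl(j_t\mid\eps^{-2}\sigma_t\kappa\bigr)\,dt\,,\label{eq:I}\\
 \limJ(\bar\rho,\bar\omega)&=\frac14\int_0^T\!\!\int_\X a\cdot A_s^{-1}a\;d\bar\rho_t\,dt\,,\qquad\text{where}\quad \bar\omega=-A\nabla\bar\rho+a\,\bar\rho\,.\label{eq:J}
\end{align}
Here $j$ is the flux of velocity jumps, and both pairs obey a continuity equation; see Section~\ref{sec:var}. In the case \eqref{eq:Kac}, with $\X=\T$, these are the functionals $\scrI^V$ and $\limJ$ of \cite{MST22}.

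Densities are compared in the Wasserstein distance $W_1$, and fluxes in the distance
\[
 \dT(\omega,\bar\omega)\coloneqq\sup_{t\le T}\ \sup_{\|g\|_T\le1}\int_0^t\langle g,\omega_{t'}-\bar\omega_{t'}\rangle\,dt'\,,\qquad \|g\|_T\coloneqq\|g\|_\infty+T\,\|\nabla\curl g\|_\infty\,,
\]
where $g\in C_b^\infty(\X;\R^d)$. For $d=1$ the curl vanishes, and $\dT$ is the largest total-variation distance between the time-integrated fluxes.

\begin{theorem}[Quantitative diffusive limit]\label{thm:main}
There is a constant $K$, depending only on $(d,\V,b,\kappa)$, such that the following holds for every $\X$ and all $\eps,T>0$, $r\ge0$.
\begin{enumerate}
\item Given $(\sigma,j)$ with $\scrI^\eps(\sigma,j)\le r$ and any $\bar\rho_0\in\calP(\X)$, there is a pair $(\bar\rho,\bar\omega)$ starting from $\bar\rho_0$ such that $\limJ(\bar\rho,\bar\omega)\le r$ and
\begin{equation}\label{eq:main}
 \sup_{t\le T}W_1(\rho_t,\bar\rho_t)+\dT(\omega,\bar\omega)\le K\bigl(\eps\,(1+r)+W_1(\rho_0,\bar\rho_0)\bigr)\,.
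\end{equation}
\item Given $(\bar\rho,\bar\omega)$ with $\limJ(\bar\rho,\bar\omega)\le r$ and any $\sigma_0\in\calP(\Omega)$, there is a pair $(\sigma,j)$ starting from $\sigma_0$ such that $\scrI^\eps(\sigma,j)\le r$ and \eqref{eq:main} holds.
\end{enumerate}
\end{theorem}

For a common initial density, the two sublevel sets at height $r$, viewed as sets of density-flux pairs, are thus at Hausdorff distance at most $K\eps(1+r)$. This order is attained by every model satisfying Assumption~\ref{ass} (Proposition~\ref{prop:opt}). We also obtain compactness and $\Gamma$-convergence in the topology of \cite{MST22}, with no entropy bound (Proposition~\ref{prop:compact} and Theorem~\ref{thm:Gamma}).

The a priori estimate behind these results is proved in Section~\ref{sec:FIR}. For the flux it reads
\begin{equation}\label{eq:introFIR}
 \int_\tau^T\!\!\int_\X\Bigl(\Bigl|\frac{d\omega_t}{d\rho_t}\Bigr|-\frac{C}{\sqrt\tau}\Bigr)_+^2\,d\rho_t\,dt\le C\bigl(1+\scrI^\eps(\sigma,j)\bigr)\qquad\text{for all }\tau\in(0,T)\,.
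\end{equation}
It replaces the FIR inequality \cite[Theorem~3.1]{MST22}, which bounds the Fisher information by the initial entropy and the rate functional.

\subsubsection*{\textbf{Novelty.}}
The closest earlier result is that of \cite{MST22}, whose method goes back to \cite{DLPS17,HPST20}. Basile, Benedetto and Bertini \cite{BBB} derive the heat equation from reversible linear Boltzmann equations by a variational argument. They allow unbounded coefficients and assume bounded entropy. Barr\'e et al.\ \cite{BBCCM} study the $\Gamma$-limit of rate functionals for interacting particles whose velocities diffuse. Mariani \cite{Mariani} shows that narrow convergence of probability measures is equivalent to $\Gamma$-convergence of the relative entropies, so a qualitative $\Gamma$-limit is to be expected here from the invariance principle. These convergence results are qualitative. Error estimates for solutions, that is, for $r=0$, are classical \cite{BSS84}, and Wasserstein bounds between the Kac process and Brownian motion are given in \cite{BL23}. To our knowledge, the comparison \eqref{eq:main} at all levels $r$ and the estimate \eqref{eq:introFIR} are new.

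Several tools are borrowed. Correctors in test functions are standard \cite{Evans89}, as are the $L^2$ bound for Feynman-Kac semigroups \cite[Appendix~1]{KL99} and the comparison of convex functions through their conjugates \cite{AW86}. Lemma~\ref{lem:Bernstein} is an integrated form of Bernstein's method. The difficulty is that the natural $L^2$ estimates lose a constant on each dyadic time scale between $\eps^2$ and $T$. We avoid the resulting logarithm by combining \eqref{eq:introFIR} with a Bernstein estimate for the power $3/2$.

\subsection{Summary of the notation}
\begin{center}
\begin{tabular}{lll}
\toprule
$\chi$, $A$, $A_s$ & Corrector, diffusion matrix, its symmetric part & \eqref{eq:A}\\
$\scrI^\eps$, $\limJ$ & Kinetic and limiting rate functionals & \eqref{eq:I}, \eqref{eq:J}\\
$\calC$ & Cost of a controlled heat flow & Def.~\ref{def:HF}\\
$s$ & Deviation from local equilibrium & Thm.~\ref{thm:FIR}\\
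$M_\ell$ & Mollifier with exponential tails & \eqref{eq:M}\\
$G$, $\calG$, $\Lambda$, $\bar\Lambda$ & Test field, its action, conjugate functionals & \eqref{eq:G}, \eqref{eq:Lambda}\\
\bottomrule
\end{tabular}
\end{center}
\medskip

Constants $c,C>0$ depend only on $(d,\V,b,\kappa)$ and may change from line to line. We use $(\nabla g)_{ik}=\partial_kg_i$, $\curl g=\nabla g-\nabla g^\top$ and $(\Div\Sigma)_i=\sum_k\partial_k\Sigma_{ik}$. The space $C_b^\infty$ consists of the functions whose derivatives of all orders $\ge0$ are bounded, and $W_1(\mu,\nu)\in[0,\infty]$ is the supremum of $\langle f,\mu-\nu\rangle$ over $f\in C_b^\infty(\X)$ with $|\nabla f|\le1$. Functions on $\X$ are identified with periodic functions on $\R^d$, and a family $(\rho_t)$ with the measure $\rho=\rho_t(dx)\,dt$. Spaces of measures carry the narrow topology, and spaces of continuous curves the uniform one.

\section{Continuity equation and variational formulation}\label{sec:var}

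\subsection{The velocity process}
By Assumption~\ref{ass}, $m$ is invariant for $L$ and $L^*$, and we can fix $t_*>0$ with
\begin{equation}\label{eq:mix}
 \|e^{t_*L}(v,\cdot)-m\|_{\TV}\le\tfrac18\,,\qquad\|e^{t_*L^*}(v,\cdot)-m\|_{\TV}\le\tfrac18\qquad\text{for all }v\in\V\,.
\end{equation}
Let $\phi\in C(\V)$ with $m(\phi)=0$. Then $e^{tL}\phi$ decays exponentially in $C(\V)$, so $-L\psi=\phi$ has a continuous solution. In particular, $\chi$ is continuous, $-L\chi=b$ and $m(\chi)=0$.

Put $\bar\lambda\coloneqq\max_v\kappa(v,\V)$ and $\calQ\phi\coloneqq\int(\dv\phi)^2\kappa(\cdot,dv')=L(\phi^2)-2\phi L\phi$. By \eqref{eq:mix} and the Cauchy-Schwarz inequality, $|e^{t_*L}\phi|^2\le\frac18(e^{t_*L}\phi^2+m(\phi^2))$. In the norm of $L^2(m)$ this gives $\|e^{t_*L}\phi\|\le\frac12\|\phi\|$, and so $\|\phi\|\le2\|\phi-e^{t_*L}\phi\|\le2t_*\|L\phi\|$. Since $(L\phi)^2\le\bar\lambda\,\calQ\phi$, we obtain the Poincar\'e inequality
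\begin{equation}\label{eq:Poincare}
 c_P\Var_m\phi\le\tfrac12m(\calQ\phi)\qquad\text{for all }\phi\in C(\V)\,,
\end{equation}
with some $c_P>0$. We shall also need
\[
 \mathsf a(v)\coloneqq\frac12\int_\V\dv\chi\otimes\dv\chi\;\kappa(v,dv')\,.
\]
For $\xi\in\R^d$, invariance gives $\xi\cdot m(\mathsf a)\xi=\frac12m(\calQ(\xi\cdot\chi))=\xi\cdot A\xi$, and this is at least $m((\xi\cdot b)^2)/(2\bar\lambda)$. Hence $m(\mathsf a)=A_s$, and $A_s$ is positive definite.

\subsection{Variational structure for the kinetic equation}
\begin{defi}[Continuity equation]
We write $(\sigma,j)\in\CE^\eps(0,T;\Omega)$ if $\sigma\in C([0,T];\calP(\Omega))$, $(j_t)$ is a measurable family of non-negative measures on $\Omega\times\V$ whose mass is integrable in time, and
\begin{equation}\label{eq:CE}
 \langle\varphi,\sigma_t\rangle-\langle\varphi,\sigma_0\rangle=\int_0^t\bigl(\eps^{-1}\langle b\cdot\nabla\varphi,\sigma_{t'}\rangle+\langle\dv\varphi,j_{t'}\rangle\bigr)\,dt'
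\end{equation}
for all $t\le T$ and all $\varphi$ with $\varphi,\nabla\varphi\in C_b(\Omega)$. On such pairs $\scrI^\eps$ is given by \eqref{eq:I}, and it is $+\infty$ elsewhere.
\end{defi}

Telescoping over fine partitions extends \eqref{eq:CE} to time-dependent $\varphi$ with $\varphi,\partial_t\varphi,\nabla\varphi$ bounded and continuous, with the additional term $\langle\partial_t\varphi,\sigma\rangle$. The relative entropy is $\Ent(f\nu\mid\nu)=\int(f\log f-f+1)\,d\nu$, and it is $+\infty$ if the first measure has no density. For bounded Borel $z$,
\begin{equation}\label{eq:dual}
 \langle z,j\rangle-\langle e^z-1,\nu\rangle\le\Ent(j\mid\nu)\,,
\end{equation}
and the supremum of the left-hand side over $z\in C_b$ equals the right-hand side. Given $\sigma_0$ and a bounded Borel function $z(t,x,v,v')\ge-1$, the law of the particle with jump kernel $\eps^{-2}(1+z)\kappa$ yields a pair in $\CE^\eps$ with $j=\eps^{-2}(1+z)\,\sigma\kappa$. For $z=0$ this pair solves the kinetic equation and has cost zero.

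\subsection{Variational structure for the heat equation}
At first we do not require the limiting flux to be a measure.

\begin{defi}[Controlled heat flow]\label{def:HF}
A \emph{controlled heat flow} consists of $\bar\rho\in C([0,T];\calP(\X))$ and $a\in L^2(\bar\rho;\R^d)$ such that the \emph{flux}
\[
 \langle g,\bar\omega_t\rangle\coloneqq\langle A:\nabla g+a_t\cdot g,\bar\rho_t\rangle\,,\qquad g\in C_b^\infty(\X;\R^d)\,,
\]
satisfies $\langle f,\bar\rho_t-\bar\rho_0\rangle=\int_0^t\langle\nabla f,\bar\omega_{t'}\rangle\,dt'$ for all $f\in C_b^\infty(\X)$ and $t\le T$. Its \emph{cost} $\calC(\bar\rho,a)$ is the integral in \eqref{eq:J}. If a finite measure $\bar\omega\ll\bar\rho$ is the flux of a controlled heat flow $(\bar\rho,a)$, we set $\limJ(\bar\rho,\bar\omega)\coloneqq\calC(\bar\rho,a)$. Otherwise $\limJ(\bar\rho,\bar\omega)\coloneqq+\infty$.
\end{defi}

We show in Section~\ref{sec:liminf} that the flux of every controlled heat flow is such a measure.

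\begin{lem}\label{lem:sublevel}
Fix $\eps$ and $r$. The pairs $(\sigma,j)$ with a given initial datum and $\scrI^\eps\le r$ form a non-empty convex compact set. So do the controlled heat flows with a given initial datum and $\calC\le r$, in the variables $(\bar\rho,a\bar\rho)$. Compactness persists if the initial datum ranges over a compact set. On these sets the maps $\int_0^t\langle g,\omega_{t'}\rangle\,dt'$ and $\int_0^t\langle g,\bar\omega_{t'}\rangle\,dt'$, for $g\in C_b^\infty$, are affine and continuous.
\end{lem}
\begin{proof}
The sets contain the uncontrolled solutions. For $f\in C^\infty_b(\X)$,
\[
 |\langle f,\rho_t-\rho_{t'}\rangle|\le C\eps^{-1}|t-t'|\,\|\nabla f\|_\infty\,,\qquad
 |\langle f,\bar\rho_t-\bar\rho_{t'}\rangle|\le C|t-t'|\,\|\nabla^2f\|_\infty+C\sqrt{r|t-t'|}\,\|\nabla f\|_\infty\,.
\]
Slowly varying cut-off functions $f$ show that the measures $\sigma_t$ and $\bar\rho_t$ are uniformly tight. For space-time Borel sets $B$ and $y>0$, \eqref{eq:dual} and the Cauchy-Schwarz inequality give
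\[
 j(B)\le y^{-1}\bigl(r+e^y\eps^{-2}\sigma\kappa(B)\bigr)\,,\qquad |a\bar\rho|(B)\le C\sqrt{r\,\bar\rho(B)}\,.
\]
Thus $j$ and $a\bar\rho$ are bounded, tight, and uniformly small on short time intervals, and the curves are equicontinuous. The Arzel\`a-Ascoli and Prokhorov theorems give relative compactness. The same bounds let the linear equations and the time-integrated fluxes pass to the limit. Finally, both costs are suprema of continuous affine functions, by \eqref{eq:dual} and by $\calC=\sup_{\psi\in C_b}\int(\psi\cdot a-\psi\cdot A_s\psi)\,d\bar\rho$. They are therefore convex and lower semicontinuous.
\end{proof}

\begin{rem}[Scaling]\label{rem:scaling}
The substitution $x=\eps x'$, $t=\eps^2t'$ turns $\scrI^\eps$ into $\scrI^1$, with time horizon $T/\eps^2$ and group $\eps^{-1}\mathsf Z$. It preserves $\calC$ and divides $W_1$ and $\dT$ by $\eps$. The substitution $x=A_s^{1/2}x'$, with $b$ replaced by $A_s^{-1/2}b$, preserves both costs and turns $A_s$ into $\Id$. Test fields transform as differential one-forms, so it changes $W_1$ and $\dT$ by bounded factors. Since our constants do not depend on $T$ or $\mathsf Z$, we may assume $\eps=1$ and $A_s=\Id$ when proving estimates.
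\end{rem}

\section{An FIR inequality without entropy}\label{sec:FIR}

The Kac process started from a Dirac mass has an atom at all times. Its entropy therefore never becomes finite, and an estimate based on entropy cannot simply be started at a later time. The following result controls the deviation from local equilibrium for every initial datum.

\begin{theorem}\label{thm:FIR}
Let $h\in C(\V;\R^n)$ with $m(h)=0$. There is $K_0$, depending only on the model and on $\|h\|_\infty$, such that for every pair with $I\coloneqq\scrI^\eps(\sigma,j)<\infty$ the function $s\coloneqq\eps^{-1}|d\sigma[h]/d\rho|$ satisfies
\begin{equation}\label{eq:FIR}
 \int_\tau^T\!\!\int_\X\bigl(s-K_0\tau^{-1/2}\bigr)_+^2\,d\rho_t\,dt\le K_0(1+I)\qquad\text{for all }\tau\in(0,T)\,.
\end{equation}
\end{theorem}

The choice $h=b$ gives \eqref{eq:introFIR}. By duality, \eqref{eq:FIR} follows from a bound on an exponential moment of the uncontrolled process. We obtain that bound from two facts. At time $\tau$ the process is spread over a length $\sqrt\tau$, except on a very unlikely event (Lemma~\ref{lem:spread}). A solution that starts so spread out, with velocities in equilibrium, stays close to local equilibrium forever (Lemma~\ref{lem:ref}).

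In the two lemmas, $\eps=1$ and $(x_t,v_t)$ is the uncontrolled process on $\R^d\times\V$. We use the even, log-concave probability densities
\begin{equation}\label{eq:M}
 M_\ell(x)\coloneqq c_d\,\ell^{-d}e^{-\sqrt{1+|x/\ell|^2}}\,,\qquad |\nabla M_\ell|\le\ell^{-1}M_\ell\,,\qquad|\nabla^2M_\ell|\le C\ell^{-2}M_\ell\,.
\end{equation}
Convolutions act on $x$ only.

\begin{lem}\label{lem:spread}
There are $C_1\ge1$ and $c_1>0$ such that, for $\tau\ge1$ and bounded Borel $\varphi\ge0$,
\[
 \bbE_{x,v}\,\varphi(x_\tau,v_\tau)\le C_1\|M_{\sqrt\tau}*\varphi\|_\infty+C_1e^{-c_1\tau}\|\varphi\|_\infty\,.
\]
\end{lem}
\begin{proof}
Realise $v_t$ as a Markov chain $w_0,w_1,\dots$ with transition operator $\Id+L/\bar\lambda$, run by an independent Poisson clock of rate $\bar\lambda$. Let $n-1$ be the number of rings up to time $\tau$. Given $n$ and the chain, we have $v_\tau=w_{n-1}$ and $x_\tau=x+\tau\sum_{i<n}\xi_i\,b(w_i)$, where $\xi$ is uniform on the simplex $\{\xi_i\ge0,\ \sum\xi_i=1\}$. The conditional law of $x_\tau$ is an affine image of a log-concave law, hence log-concave. Since $\operatorname{Cov}(\xi_i,\xi_k)=(n\delta_{ik}-1)/(n^2(n+1))$, its covariance is $\tau^2S_n/(n+1)$, where $S_n$ is the empirical covariance of $b(w_0),\dots,b(w_{n-1})$.

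For $\phi\in C(\V)$, the Poisson equation writes $\sum_{i<n}(\phi(w_i)-m(\phi))$ as a martingale with bounded increments plus a bounded term. Apply the Azuma-Hoeffding inequality to the entries of $b$ and $b\otimes b$, and the Chernoff bound to $n$. Outside an event of probability $Ce^{-c\tau}$ we then have $c\tau\le n\le C\tau$ and $S_n\ge\frac12m(b\otimes b)$, so the conditional covariance lies between $c\tau\,\Id$ and $C\tau\,\Id$.

A log-concave density on $\R^d$ with mean zero and identity covariance is bounded by $Ce^{-c|x|}$, with constants depending only on $d$ \cite[Theorem~5(a)]{KS16}. Off the exceptional event, the conditional density of $x_\tau$ is therefore bounded by a translate of $E(x)=C\tau^{-d/2}e^{-c|x|/\sqrt\tau}$. We have $E(x)\le CE(x-y)$ for $|y|\le\sqrt\tau$, so $E\le C\,E*M_{\sqrt\tau}$. As $\int E\le C$, the claim follows.
\end{proof}

\begin{lem}\label{lem:ref}
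There is $C_2$ such that, for all sufficiently large $\ell$ and all $y\in\R^d$, the solution of $\partial_t\varsigma+b\cdot\nabla\varsigma=L^*\varsigma$ with $\varsigma_0(x,v)=M_\ell(x-y)$ satisfies
\[
 \Bigl|\frac{\varsigma_t(x,v)}{m(\varsigma_t(x,\cdot))}-1\Bigr|\le\frac{C_2}\ell\qquad\text{for all }t\ge0,\ x\in\R^d,\ v\in\V\,.
\]
\end{lem}
\begin{proof}
We have $\varsigma_t(x,v)=\bbE_vM_\ell\bigl(x-y-\int_0^tb(v^*_{t'})\,dt'\bigr)$, where $v^*$ has generator $L^*$. Hence $|\nabla\log\varsigma_t|\le1/\ell$. Put
\[
 R(t)\coloneqq\sup_{x,v,v'}\frac{\varsigma_t(x,v)}{\varsigma_t(x,v')}\,,\qquad\vartheta\coloneqq e^{2t_*\|b\|_\infty/\ell}\,,
\]
and take $\ell$ so large that $\vartheta\le2$. For $t\le t_*$ we have $R(t)\le\vartheta$. By the Markov property, $\varsigma_{t+t_*}(x,\cdot)$ and $e^{t_*L^*}\varsigma_t(x,\cdot)$ agree up to a factor in $[\vartheta^{-1/2},\vartheta^{1/2}]$. By \eqref{eq:mix}, $e^{t_*L^*}$ divides oscillations by at least $4$, so $R(t+t_*)\le\vartheta\,(1+\frac14(R(t)-1))$. Induction gives $R(t)-1\le2(\vartheta-1)\le C_2/\ell$.
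\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FIR}]
The statement is invariant under the first substitution of Remark~\ref{rem:scaling}. We may thus assume $\eps=1$, and also $|h|\le1$. Then $s\le1$, so by enlarging $K_0$ it suffices to treat $\tau$ larger than a constant. Put $\ell=\sqrt\tau$. Fix a large constant $k$, and then take $\tau$ large, so that Lemmas~\ref{lem:spread} and~\ref{lem:ref} apply and
\[
 k\ge\max\Bigl\{\frac4{c_P},\,2C_2,\,\frac1{2c_1}\Bigr\}\,,\qquad e^{t_*/(4k)+t_*\|b\|_\infty/\ell}\le2\,,\qquad\frac{C_2}\ell\le\frac12\,,\qquad C_1e^{-c_1\tau/2}\le\frac12\,.
\]
For $\psi\in C_c^\infty((\tau,T)\times\X;\R^n)$ and $\delta>0$, define
\[
 F\coloneqq\psi\cdot h-k|\psi|^2-\frac k\ell\sqrt{|\psi|^2+\delta^2}\,,\qquad U_t(x,v)\coloneqq\bbE_{x,v}\exp\int_0^{T-t}F_{t+t'}(x_{t'},v_{t'})\,dt'\,.
\]
Note that $F\le1/(4k)$, and that $F\le0$ for $t\le\tau$. The function $U$ is bounded above and away from zero. Since $L$ is a bounded operator on $C(\V)$, it has bounded continuous derivatives in $t$ and $x$ and solves
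\[
 \partial_tU+b\cdot\nabla U+LU+FU=0\,,\qquad U_T=1\,.
\]
In Steps 1--3 we view $U$ as a function on $\R^d\times\V$ and show that $U_0\le6C_1$.

\emph{Step 1.} Fix $t_0<T$ and $y\in\R^d$, and start the solution $\varsigma$ of Lemma~\ref{lem:ref} at time $t_0$. It has unit mass and decays exponentially in $x$. Therefore
\[
 \frac d{dt}\int_{\R^d}m(\varsigma\,U^2)\,dx=\int_{\R^d}m\bigl(\varsigma\,(\calQ U-2FU^2)\bigr)\,dx\,.
\]
We claim that the last integrand is non-negative. Fix $(t,x)$ and put $w=\varsigma/m(\varsigma)\ge\frac12$. By \eqref{eq:Poincare}, $m(w\,\calQ U)\ge c_P\Var_mU$. Since $m(h)=0$,
\[
 |m(hU^2)|=\bigl|m\bigl(h\,(U-m(U))(U+m(U))\bigr)\bigr|\le2\sqrt{m(U^2)\Var_mU}\,.
\]
Using $|w-1|\le C_2/\ell$ and the choice of $k$, we find
\[
 2m(wFU^2)\le4|\psi|\sqrt{m(U^2)\Var_mU}+\Bigl(\frac{2C_2-k}\ell|\psi|-k|\psi|^2\Bigr)m(U^2)\le c_P\Var_mU\,.
\]
This proves the claim. Integrating from $t_0$ to $T$ gives $m\bigl(M_\ell*U_{t_0}^2(y,\cdot)\bigr)\le1$. By Jensen's inequality, $Y\coloneqq M_\ell*U$ satisfies $m(Y_t(y,\cdot))\le1$ for all $t$ and $y$.

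\emph{Step 2.} We have $|\nabla\log Y|\le1/\ell$. For $t\le T-t_*$, the Markov property, translation invariance and \eqref{eq:mix} give
\[
 Y_t(y,v)\le e^{t_*/(4k)}\,\bbE_{y,v}Y_{t+t_*}(x_{t_*},v_{t_*})\le2\,\bbE_vY_{t+t_*}(y,v_{t_*})\le2\bigl(1+\tfrac18\sup Y\bigr)\,.
\]
For $t>T-t_*$ we have $Y_t\le2$. Hence $\sup Y\le3$.

\emph{Step 3.} For $t\le T-\tau$, Lemma~\ref{lem:spread} and $F\le c_1/2$ give
\[
 U_t\le e^{c_1\tau/2}\bigl(3C_1+C_1e^{-c_1\tau}\sup U\bigr)\le3C_1e^{c_1\tau/2}+\tfrac12\sup U\,.
\]
For $t>T-\tau$ we have $U_t\le e^{c_1\tau/2}$. Thus $\sup U\le6C_1e^{c_1\tau/2}$. Since $F\le0$ up to time $\tau$, the same lemma now gives $U_0\le3C_1+C_1e^{-c_1\tau}\sup U\le6C_1$.

\emph{Step 4.} The function $\varphi=\log U$ solves $\partial_t\varphi+b\cdot\nabla\varphi+\int(e^{\dv\varphi}-1)\,\kappa(\cdot,dv')+F=0$. Using it in \eqref{eq:CE}, and \eqref{eq:dual} with $z=\dv\varphi$, we obtain $\int F\,d\sigma\le I+\log(6C_1)$. As $\delta\to0$ this becomes
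\[
 \int_\tau^T\!\!\int_\X\Bigl(\psi\cdot\frac{d\sigma[h]}{d\rho}-\frac k\ell|\psi|-k|\psi|^2\Bigr)\,d\rho_t\,dt\le I+\log(6C_1)\,.
\]
The admissible $\psi$ are dense in $L^2((\tau,T)\times\X,\rho)$. The supremum of the left-hand side is therefore $\frac1{4k}\int_\tau^T\!\int_\X(s-k/\ell)_+^2\,d\rho_t\,dt$, and \eqref{eq:FIR} follows.
\end{proof}

We will use the theorem through two consequences.

\begin{cor}\label{cor:FIR}
Let a curve $\rho$ of probability measures and a function $s\ge0$ satisfy \eqref{eq:FIR}. Then, for Borel sets $B\subset[0,T]\times\X$, bounded Borel fields $q$ and $\tau\in(0,T)$,
\begin{align}
 \int_Bs\,d\rho&\le C\sqrt{(1+I)\,\rho(B)}\,,\label{eq:L1}\\
 \int_\tau^T\!\!\int_\X|q|^{1/2}s^2\,d\rho&\le C\Bigl(1+I+\frac1\tau\int_\tau^T\!\!\int_\X|q|^2\,d\rho\Bigr)\,.\label{eq:weighted}
\end{align}
Here $C$ depends only on $K_0$ and, in \eqref{eq:weighted}, on an upper bound for $|q|$.
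\end{cor}
\begin{proof}
Given $y>0$, split the time interval at $4K_0^2/y^2$, and use \eqref{eq:FIR} and Chebyshev's inequality on the later part. This gives $\rho(s>y)\le C(1+I)/y^2$. Integrating $\min\{\rho(B),C(1+I)/y^2\}$ over $y$ yields \eqref{eq:L1}. The same tail bound gives
\[
 \int_{\{s\le y\}}s^{8/3}\,d\rho\le C(1+I)\,y^{2/3}\,.
\]
Now take $y=2K_0\tau^{-1/2}$. Where $s\le y$, use this bound and Young's inequality $|q|^{1/2}s^2\le\tau^{-1}|q|^2+\tau^{1/3}s^{8/3}$. Where $s>y$, use \eqref{eq:FIR} and $s^2\le4(s-K_0\tau^{-1/2})^2$.
\end{proof}

\section{Diffusive limit}\label{sec:limit}

Both functionals are convex, so we compare their conjugates. The conjugate of the limiting functional is given by a viscous Hamilton-Jacobi equation. We test a kinetic fluctuation with the solution of this equation and bound the error by Corollary~\ref{cor:FIR}. In Sections~\ref{sec:apriori}--\ref{sec:compare} we assume $\eps=1$ and $A_s=\Id$, as Remark~\ref{rem:scaling} permits.

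\subsection{A priori estimates}\label{sec:apriori}
Fix a pair with $I\coloneqq\scrI^1(\sigma,j)<\infty$. Let $M\coloneqq M_\ell$ with $\ell=1+2\|\chi\|_\infty$. Let $s$ be as in Theorem~\ref{thm:FIR} for the centred function $h=(\chi,\ \chi\otimes b-A,\ \mathsf a-\Id)$, and put
\[
 \hat\rho\coloneqq M*\rho\,,\qquad\hat s\coloneqq\frac{M*(s\rho)}{\hat\rho}\,,\qquad\eta_t(dx)\coloneqq\int_{\V\times\V}\dv\chi\;(j_t-\sigma_t\kappa)(dx\,dv\,dv')\,.
\]
Then $\hat s\le C$. By Jensen's inequality, $(\hat\rho,\hat s)$ satisfies \eqref{eq:FIR}, and hence \eqref{eq:L1} and \eqref{eq:weighted}. The corrected density and flux are
\[
 \tilde\rho\coloneqq\hat\rho-\Div M*\sigma[\chi]\,,\qquad\tilde\omega\coloneqq M*\eta-\Div M*\sigma[\chi\otimes b]\,.
\]
They solve a forced heat equation, up to the error tensor $\Sigma\coloneqq M*\sigma[\chi\otimes b]-A\tilde\rho$.

\begin{lem}\label{lem:corr}
The functions $\tilde\rho_t$ are probability densities with $\frac12\hat\rho\le\tilde\rho\le\frac32\hat\rho$. Moreover,
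\begin{gather}
 \partial_t\tilde\rho+\Div\tilde\omega=0\,,\qquad\tilde\omega=-A\nabla\tilde\rho+M*\eta-\Div\Sigma\,,\label{eq:corr1}\\
 |\tilde\rho-\hat\rho|+|\Sigma|+|\Div\Sigma|\le C\hat s\hat\rho\,,\label{eq:corr2}\\
 W_1(\rho_0,\tilde\rho_0)+\dT(\omega,\tilde\omega)\le C\,.\label{eq:corr3}
\end{gather}
\end{lem}
\begin{proof}
We have $\Sigma=M*\sigma[\chi\otimes b-A]+A(\hat\rho-\tilde\rho)$, so the pointwise bounds follow from \eqref{eq:M}. The second identity in \eqref{eq:corr1} holds by definition. Testing \eqref{eq:CE} with $\chi\cdot(M*g)$ and using $L\chi=-b$ gives
\begin{equation}\label{eq:moment}
 \bigl\langle M*g,\sigma_t[\chi]-\sigma_0[\chi]\bigr\rangle=\int_0^t\bigl(\langle g,\tilde\omega_{t'}\rangle-\langle M*g,\omega_{t'}\rangle\bigr)\,dt'\,.
\end{equation}
Take $g=\nabla f$ and add \eqref{eq:CE} for $\varphi=M*f$. This proves the first identity in \eqref{eq:corr1}, with test functions in $C_b^\infty$. Also, $\langle f,\tilde\rho_0-\rho_0\rangle=\langle M*f-f+\chi\cdot M*\nabla f,\sigma_0\rangle\le C\|\nabla f\|_\infty$.

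The left-hand side of \eqref{eq:moment} is bounded by $C\|g\|_\infty$. It remains to estimate $\int_0^t\langle M*g-g,\omega_{t'}\rangle\,dt'$. Integrate the homotopy formula
\[
 g(x+y)-g(x)=\nabla_x\int_0^1y\cdot g(x+\theta y)\,d\theta+\int_0^1\curl g(x+\theta y)\,y\,d\theta
\]
against $M(y)\,dy$. Since $M$ is even, we get $M*g-g=\nabla f+e$ with $\|f\|_\infty\le C\|g\|_\infty$ and $\|e\|_\infty\le C\|\nabla\curl g\|_\infty$. The gradient contributes $\langle f,\rho_t-\rho_0\rangle$, and $e$ contributes at most $T\|b\|_\infty\|e\|_\infty$. Both are bounded by $C\|g\|_T$.
\end{proof}

We call a field \emph{piecewise smooth} if it is of class $C_b^\infty$ on each interval of a finite partition of the time axis.

\begin{lem}\label{lem:Bernstein}
Let $J\subset[0,T]$ be an interval and $\beta\ge0$. Let $q\colon J\times\X\to\R^d$ be piecewise smooth. Assume that $\|q\|_\infty$ and the sum of the supremum norms of its jumps are at most $C_3$, and that between the jumps
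\[
 |\partial_tq+\Delta q|\le2\beta|q||\nabla q|+C_3/T\,.
\]
Then, with $C$ depending also on $C_3$,
\[
 \int_J\!\int_\X\bigl(|\nabla q|^2+|\nabla q|\,\hat s\bigr)\hat\rho\le C\Bigl(1+I+\int_J\!\int_\X\bigl(\beta^2|q|^2+|q|^{1/2}\hat s^2\bigr)\hat\rho\Bigr)\,.
\]
\end{lem}
\begin{proof}
For $\delta\in(0,1)$ put $\phi=(|q|^2+\delta^2)^{1/2}$, $\Phi=\phi^{3/2}$ and $D=\int_J\int_\X\phi^{-1/2}|\nabla q|^2\hat\rho<\infty$. As a function of $q$, $\Phi$ has gradient of length at most $\frac32\phi^{1/2}$ and Hessian at least $\frac34\phi^{-1/2}\Id$. Hence
\[
 |\nabla\Phi|\le\tfrac32\phi^{1/2}|\nabla q|\,,\qquad(\partial_t+\Delta)\Phi\ge\tfrac34\phi^{-1/2}|\nabla q|^2-3\beta\phi^{1/2}|q||\nabla q|-C/T\,.
\]
Test \eqref{eq:corr1} with $\Phi$, noting that $A:\nabla^2=\Delta$. The endpoints of $J$ and the jumps contribute at most $C$. With the pointwise bounds of Lemma~\ref{lem:corr} we obtain
\begin{equation}\label{eq:Bern}
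 \frac38D\le C+C\int_J\!\int_\X\phi^{1/2}|\nabla q|\,\bigl(\beta|q|+\hat s\bigr)\hat\rho-\int_J\langle\psi,\eta_t\rangle\,dt\,,\qquad\psi\coloneqq M*\nabla\Phi\,.
\end{equation}
We have $|\psi|=|\nabla M*\Phi|\le C$. Since $\phi\le C$, Jensen's inequality also gives $|\psi|^2\le CM*(\phi^{-1/2}|\nabla q|^2)$. For $\theta\in(0,1]$, \eqref{eq:dual} with $z=-\theta\,\psi\cdot\dv\chi$ therefore yields
\[
 -\int_J\langle\psi,\eta_t\rangle\,dt\le\frac I\theta+C\theta\int_J\langle|\psi|^2,\rho_t\rangle\,dt\le\frac I\theta+C\theta D\,.
\]
The other integral in \eqref{eq:Bern} is at most $\theta D+C\theta^{-1}\int_J\int_\X(\beta^2|q|^2+\phi^{1/2}\hat s^2)\hat\rho$. A small constant $\theta$ allows us to absorb the terms containing $D$. Finally,
\[
 |\nabla q|^2+|\nabla q|\,\hat s\le C\phi^{-1/2}|\nabla q|^2+\phi^{1/2}\hat s^2\,,
\]
and we let $\delta\to0$.
\end{proof}

\subsection{Properties of the limit system}
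Convex combinations of the functionals that define $\dT$ have the form
\begin{equation}\label{eq:G}
 \calG(\omega)\coloneqq\int_0^T\langle G_t,\omega_t\rangle\,dt\,,\qquad G_t=\sum_{i=1}^n\mathbf 1_{[0,t_i)}(t)\,g_i\,,\qquad\sum_{i=1}^n\|g_i\|_T\le1\,,
\end{equation}
with $t_i\in(0,T]$. Fix such a $G$ and initial data $\sigma_0,\bar\rho_0$. For $\theta\ge0$ define
\begin{equation}\label{eq:Lambda}
 \Lambda(\theta)\coloneqq\sup\bigl\{\calG(\omega)-\theta\,\scrI^1(\sigma,j)\bigr\}\,,\qquad\bar\Lambda(\theta)\coloneqq\sup\bigl\{\calG(\bar\omega)-\theta\,\calC(\bar\rho,a)\bigr\}\,.
\end{equation}
The first supremum runs over pairs of finite cost starting from $\sigma_0$, and the second over controlled heat flows starting from $\bar\rho_0$. Both functions are non-increasing. The constants below do not depend on $G$.

\begin{lem}\label{lem:HJ}
For $\beta>0$, the problem
\begin{equation}\label{eq:HJ}
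 \partial_tu+A:\nabla p+\beta|p|^2=0\,,\qquad p\coloneqq\nabla u+G\,,\qquad u_T=0\,,
\end{equation}
has a continuous, piecewise smooth solution. It satisfies $|p|+|\nabla u|\le C$ and $\bar\Lambda(1/\beta)=\langle u_0,\bar\rho_0\rangle$. The jumps of $p$ are those of $G$, and between them
\begin{equation}\label{eq:p}
 \partial_tp+\Delta p+\beta\nabla|p|^2=\zeta\,,\qquad|\zeta|\le C/T\,.
\end{equation}
\end{lem}
\begin{proof}
For $w=e^{\beta u}$, equation \eqref{eq:HJ} reads
\[
 \partial_tw+\Delta w+2\beta\,G\cdot\nabla w+\bigl(\beta A:\nabla G+\beta^2|G|^2\bigr)w=0\,,\qquad w_T=1\,.
\]
This is a linear parabolic equation whose coefficients lie in $C_b^\infty$ and are piecewise constant in time. Its solution is continuous, piecewise smooth and bounded away from zero. Differentiating \eqref{eq:HJ} and using $\curl p=\curl G$ gives \eqref{eq:p} with $\zeta=\Div\curl G-\frac12\nabla(A:\curl G)$.

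By convexity, $\phi=(|p|^2+1)^{1/2}$ satisfies $(\partial_t+\Delta+2\beta\,p\cdot\nabla)\phi\ge-|\zeta|$ between the jumps. The maximum principle gives $\phi\le1+\sum_i\|g_i\|_\infty+T\|\zeta\|_\infty\le C$.

Testing a controlled heat flow with $u$ and using \eqref{eq:HJ}, we find
\[
 \calG(\bar\omega)-\langle u_0,\bar\rho_0\rangle=\int_0^T\bigl(\langle\partial_tu,\bar\rho_t\rangle+\langle p,\bar\omega_t\rangle\bigr)dt=\int\bigl(p\cdot a-\beta|p|^2\bigr)d\bar\rho\le\frac1\beta\,\calC(\bar\rho,a)\,.
\]
Equality holds if $a=2\beta p$ and $\bar\rho$ is the law of the diffusion with generator $\Delta+2\beta\,p\cdot\nabla$.
\end{proof}

\subsection{Comparison of the two functionals}\label{sec:compare}
The next lemma bounds the errors that arise when the last computation is repeated for $(\tilde\rho,\tilde\omega)$.

\begin{lem}\label{lem:error}
Let $\beta\in(0,1]$, let $p$ be as in Lemma~\ref{lem:HJ}, and let $(\sigma,j)$ have finite cost $I$. With $P\coloneqq\int_0^T\int_\X|p|^2\hat\rho$,
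\[
 \calE\coloneqq\int_0^T\!\!\int_\X\bigl(|\nabla p|\,\hat s+\beta|\nabla p|^2+\beta|p|^2\hat s\bigr)\hat\rho\le C\bigl(1+I+\beta^2P\bigr)\,.
\]
\end{lem}
\begin{proof}
Let $\tau=c_0\beta^{-2}$, where the constant $c_0\le1$ is fixed in Step~3, and let $t_0=\min\{\tau,T\}$. By Lemma~\ref{lem:HJ}, Lemma~\ref{lem:Bernstein} applies to $q=p$ on every interval.

\emph{Step 1.} Suppose $\tau<T$. Lemma~\ref{lem:Bernstein} and \eqref{eq:weighted} give
\[
 \int_\tau^T\!\!\int_\X\bigl(|\nabla p|^2+|\nabla p|\,\hat s+|p|^{1/2}\hat s^2\bigr)\hat\rho\le C\bigl(1+I+\beta^2P\bigr)\,.
\]
Since $\beta|p|^2\hat s\le\beta^2|p|^2+C|p|^{1/2}\hat s^2$, this bounds the part of $\calE$ after time $t_0$.

\emph{Step 2.} By \eqref{eq:L1},
\begin{equation}\label{eq:early}
 \int_0^t\!\!\int_\X\hat s\hat\rho\le C\sqrt t\,(1+I)\qquad\text{for all }t\le T\,.
\end{equation}
Recall that $p$ and $\hat s$ are bounded and that $\beta\sqrt{t_0}\le1$. Thus $\beta\int_0^{t_0}\int_\X(|p|^2\hat s+|p|^{1/2}\hat s^2)\hat\rho\le C(1+I)$. Together with Lemma~\ref{lem:Bernstein} on $[0,t_0]$, multiplied by $\beta$, this bounds the second and third terms of $\calE$ on $[0,t_0]$.

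\emph{Step 3.} It remains to bound $\int_0^{t_0}\int_\X|\nabla p|\,\hat s\hat\rho$. Let $g_0$ be the left limit of $p$ at $t_0$. On $[0,t_0)$, Duhamel's formula for \eqref{eq:p} reads
\[
 p=\sum_iq^i+w\,,\qquad q^i_t\coloneqq\mathbf 1_{[0,t_i)}(t)\,e^{(t_i-t)\Delta}g_i\,,\qquad w_t\coloneqq\int_t^{t_0}e^{(t'-t)\Delta}\bigl(\beta\nabla|p_{t'}|^2-\zeta_{t'}\bigr)\,dt'\,.
\]
The sum runs over $i=0$ and those $i$ with $t_i<t_0$, and $\sum_i\|g_i\|_\infty\le C$. Put $N\coloneqq\|\nabla w\|_\infty<\infty$. We use the heat-kernel bound $\|\nabla e^{t\Delta}g\|_\infty\le Ct^{-1/2}\|g\|_\infty$ for both $w$ and $q^i$, together with $|\nabla|p|^2|\le C(N+\sum_i|\nabla q^i|)$. Since $\int_t^{t_i}(t'-t)^{-1/2}(t_i-t')^{-1/2}dt'=\pi$, we get
\[
 N\le C\beta+C\beta\sqrt{t_0}\,N+C\sqrt{t_0}/T\,,
\]
with $C$ independent of $c_0$. Fix $c_0$ so that $C\sqrt{c_0}\le\frac12$. Then $N\le Ct_0^{-1/2}$, and by \eqref{eq:early} the contribution of $w$ is at most $C(1+I)$.

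For $g_i\ne0$ let $q=q^i/\|g_i\|_\infty$. On $[0,t_i/2]$ we have $|\nabla q|\le Ct_i^{-1/2}$ and use \eqref{eq:early}. On $[t_i/2,t_i)$ we apply Lemma~\ref{lem:Bernstein} with $\beta=0$, and then \eqref{eq:weighted} with $t_i/2$ in place of $\tau$. As $|q|\le1$ and $q$ vanishes after $t_i$, the last term in \eqref{eq:weighted} is at most $1$. Hence
\[
 \int_0^{t_0}\!\!\int_\X|\nabla q^i|\,\hat s\hat\rho\le C\|g_i\|_\infty(1+I)\,,
\]
and we sum over $i$.
\end{proof}

\begin{prop}\label{prop:conj}
There is a constant $K_1$ such that, with $\mathsf w\coloneqq W_1(\rho_0,\bar\rho_0)$ and for all $\theta\ge0$,
\[
 \Lambda(\theta+K_1)\le\bar\Lambda(\theta)+K_1(1+\mathsf w)\,,\qquad\bar\Lambda(\theta+K_1)\le\Lambda(\theta)+K_1(1+\mathsf w)\,.
\]
\end{prop}
\begin{proof}
We may assume $\mathsf w<\infty$. Let $\beta\le\beta_0$, where $\beta_0\le1$ is a small constant, and take $u,p$ from Lemma~\ref{lem:HJ}. Put $z\coloneqq(M*p)\cdot\dv\chi$, so that $|z|\le C$.

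\emph{Step 1.} Let $(\sigma,j)$ start from $\sigma_0$ and have finite cost $I$. Testing \eqref{eq:corr1} with $u$ gives
\begin{equation}\label{eq:identity}
 \calG(\tilde\omega)-\langle u_0,\tilde\rho_0\rangle=\int z\,d(j-\sigma\kappa)+\int_0^T\!\!\int_\X\bigl(\nabla p:\Sigma-\beta|p|^2\tilde\rho\bigr)\,.
\end{equation}
By \eqref{eq:corr2}, the last integral differs from $-\beta P$ by at most $C\calE$. We compare $P$ with
\[
 Z\coloneqq\frac12\int z^2\,d(\sigma\kappa)=\int(M*p)\cdot\mathsf a\,(M*p)\,d\sigma\,.
\]
By the definition of $s$ and Jensen's inequality,
\[
 \Bigl|Z-\int|M*p|^2\,d\rho\Bigr|\le\int|M*p|^2s\,d\rho\le\int_0^T\!\!\int_\X|p|^2\hat s\hat\rho\,.
\]
Every log-concave probability density satisfies a Poincar\'e inequality \cite{Bobkov99}. For $M$ this gives $0\le M*|p|^2-|M*p|^2\le CM*|\nabla p|^2$. Since $P=\int M*|p|^2\,d\rho$, it follows that $\beta|P-Z|\le C\calE$. Lemma~\ref{lem:error} now gives $\calE\le C(1+I+\beta^2Z+\beta\calE)$, and for small $\beta_0$ the last term can be absorbed. We insert this in \eqref{eq:identity}, and use \eqref{eq:corr3} and Lemma~\ref{lem:HJ} on the left-hand side. The result is
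\begin{equation}\label{eq:key}
 \Bigl|\calG(\omega)-\bar\Lambda(1/\beta)-\int z\,d(j-\sigma\kappa)+\beta Z\Bigr|\le C\bigl(1+\mathsf w+I+\beta^2Z\bigr)\,.
\end{equation}

\emph{Step 2.} For $0<\gamma\le\beta$, \eqref{eq:dual} applied to $\gamma z$ gives $\int z\,d(j-\sigma\kappa)\le I/\gamma+(\gamma+C\beta^2)Z$. By \eqref{eq:key}, for some constant $C_4$,
\[
 \calG(\omega)\le\bar\Lambda(1/\beta)+(1/\gamma+C)\,I+C(1+\mathsf w)+(\gamma-\beta+C_4\beta^2)\,Z\,.
\]
Choose $\gamma=\beta-C_4\beta^2$. For small $\beta_0$ we have $0<1/\gamma\le1/\beta+2C_4$. As the pair was arbitrary,
\[
 \Lambda(1/\beta+C)\le\bar\Lambda(1/\beta)+C(1+\mathsf w)\,.
\]

\emph{Step 3.} Take the pair starting from $\sigma_0$ with $j=(1+\beta z)\,\sigma\kappa$, where $\beta_0$ is so small that $\beta|z|\le\frac12$. Then $\int z\,d(j-\sigma\kappa)=2\beta Z$, and Taylor's formula gives $|I-\beta^2Z|\le C\beta^3Z$. For small $\beta_0$ it follows that $\beta^2Z\le2I$ and $\beta Z\ge(1/\beta-C)I$. By \eqref{eq:key},
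\[
 \bar\Lambda(1/\beta)\le\calG(\omega)-(1/\beta-C)\,I+C(1+\mathsf w)\le\Lambda(1/\beta-C)+C(1+\mathsf w)\,,
\]
where we have also taken $1/\beta_0\ge C$.

Steps 2 and 3 prove both inequalities, with a constant $C$, for $\theta\ge1/\beta_0$. By monotonicity they hold for all $\theta\ge0$ with $K_1=C+1/\beta_0$.
\end{proof}

\subsection{Compactness}
We now return to general $\eps$ and $A$.

\begin{prop}\label{prop:compact}
Let $\eps\to0$ along a sequence, and let $\scrI^\eps(\sigma^\eps,j^\eps)\le r$. Assume that the initial densities $\rho_0^\eps$ are tight, which is automatic on the torus. Then, along a subsequence, $\rho^\eps\to\bar\rho$ in $C([0,T];\calP(\X))$ and $\omega^\eps\to\bar\omega$ narrowly on $[0,T]\times\X$. The finite measure $\bar\omega$ satisfies $\bar\omega\ll\bar\rho$, and $\int_0^t\langle g,\omega^\eps_{t'}-\bar\omega_{t'}\rangle\,dt'\to0$ for all $t\le T$ and $g\in C_b(\X;\R^d)$.
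\end{prop}
\begin{proof}
Theorem~\ref{thm:FIR} with $h=b$ and \eqref{eq:L1} give
\begin{equation}\label{eq:TV}
 |\omega^\eps|(B)\le C\sqrt{(1+r)\,\rho^\eps(B)}\qquad\text{for all Borel sets }B\subset[0,T]\times\X\,.
\end{equation}
In particular, $W_1(\rho_t^\eps,\rho^\eps_{t'})\le C\sqrt{(1+r)|t-t'|}$. The curves are thus equicontinuous and uniformly tight. By \eqref{eq:TV}, the measures $\omega^\eps$ are bounded, tight, and uniformly small on short time intervals. All the convergences follow from the Arzel\`a-Ascoli and Prokhorov theorems. For open $B$ we obtain $|\bar\omega|(B)^2\le C(1+r)\,\bar\rho(\overline B)$. Shrinking $B$ to a compact $\bar\rho$-null set shows that $\bar\omega\ll\bar\rho$.
\end{proof}

\begin{rem}
For the Kac process, \cite[Proposition~4.4]{MST22} also gives compactness of $J^V=\eps\sum_vv\,j(\cdot,v,-v)$. This needs no entropy bound either. Indeed, \eqref{eq:dual} with $z=\eps v\psi(t,x)$ and $|\psi|\le1$ yields $\|J^V-\omega^\eps/(2\alpha)\|_{\TV}\le r+CT$ for $\eps\le1$.
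\end{rem}

\subsection{Liminf inequality and recovery sequences}\label{sec:liminf}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1.} We first prove the theorem with controlled heat flows and $\calC$ in place of the pairs $(\bar\rho,\bar\omega)$ and $\limJ$. We may assume $\eps=1$, $A_s=\Id$ and $\mathsf w=W_1(\rho_0,\bar\rho_0)<\infty$. Gradients have no curl, so $W_1(\rho_t,\bar\rho_t)\le\mathsf w+\dT(\omega,\bar\omega)$. It thus suffices to bound $\dT$.

Let $\scrI^1(\sigma,j)\le r$, and let $S_y$ be the set of controlled heat flows that start from $\bar\rho_0$ and have cost at most $y$. Fix $G$ as in \eqref{eq:G}. By Lemma~\ref{lem:sublevel}, the function $H(y)\coloneqq\max_{S_y}\calG(\bar\omega)$ is finite, non-decreasing, concave and right-continuous on $[0,\infty)$. For $y>r$, let $\theta\ge0$ be a supergradient of $H$ at $y$. Then $\bar\Lambda(\theta)\le H(y)-\theta y$, and Proposition~\ref{prop:conj} gives
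\[
 \calG(\omega)\le\Lambda(\theta+K_1)+(\theta+K_1)\,y\le H(y)+K_1(1+\mathsf w+y)\,.
\]
Let $y\downarrow r$ and put $R\coloneqq K_1(1+\mathsf w+r)$. We have shown that, for each $G$, some element of $S_r$ satisfies $\calG(\omega)-\calG(\bar\omega)\le R$.

It remains to find one element that works for all test fields. Take finitely many $(t_i,g_i)$ with $\|g_i\|_T\le1$. As $\bar\omega$ ranges over the fluxes of $S_r$, the vectors $\bigl(\int_0^{t_i}\langle g_i,\omega_t-\bar\omega_t\rangle\,dt\bigr)_{i\le n}$ form a compact convex subset of $\R^n$. Suppose it were disjoint from $(-\infty,R]^n$. A strictly separating functional would then have non-negative coefficients, which we normalise to sum to one. It would define a field $G$ with $\calG(\omega)-\calG(\bar\omega)>R$ on all of $S_r$, a contradiction. Hence the closed conditions $\int_0^t\langle g,\omega_{t'}-\bar\omega_{t'}\rangle\,dt'\le R$ have the finite intersection property. Since $S_r$ is compact, one of its elements satisfies $\dT(\omega,\bar\omega)\le R$.

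This proves (1). The argument used only Lemma~\ref{lem:sublevel} and Proposition~\ref{prop:conj}, both of which are symmetric in the two systems. Exchanging the systems proves (2).

\emph{Step 2.} Let $(\bar\rho,a)$ be any controlled heat flow. Apply part (2), as proved in Step~1, with $\sigma_0=\bar\rho_0\otimes m$, and let $\eps\to0$. Then $\rho^\eps\to\bar\rho$, and $\omega^\eps$ converges in $\dT$ to the flux of $(\bar\rho,a)$. By Proposition~\ref{prop:compact}, this flux is a finite measure $\bar\omega\ll\bar\rho$. Hence $\limJ(\bar\rho,\bar\omega)=\calC(\bar\rho,a)$, and Step~1 is the theorem as stated.
\end{proof}

\begin{theorem}[$\Gamma$-convergence]\label{thm:Gamma}
Let $\eps\to0$, and consider convergence of densities in $C([0,T];\calP(\X))$ together with narrow convergence of fluxes on $[0,T]\times\X$.
\begin{enumerate}
\item If $(\rho^\eps,\omega^\eps)\to(\bar\rho,\bar\omega)$, then $\liminf\scrI^\eps(\sigma^\eps,j^\eps)\ge\limJ(\bar\rho,\bar\omega)$.
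\item Let $\limJ(\bar\rho,\bar\omega)<\infty$, and let $\sigma^\eps_0\in\calP(\Omega)$ be any data with $W_1(\rho_0^\eps,\bar\rho_0)\to0$. There are pairs $(\sigma^\eps,j^\eps)$ starting from $\sigma_0^\eps$ such that $(\rho^\eps,\omega^\eps)\to(\bar\rho,\bar\omega)$ and $\scrI^\eps(\sigma^\eps,j^\eps)\le\limJ(\bar\rho,\bar\omega)$ for every $\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Ad} (1): Let $r<\infty$ exceed the liminf. Pass to a subsequence with $\scrI^\eps\le r$ along which the conclusions of Proposition~\ref{prop:compact} hold. Theorem~\ref{thm:main}(1) provides controlled heat flows of cost at most $r$ that start from $\rho_0^\eps$ and lie within $K\eps(1+r)$ of $(\rho^\eps,\omega^\eps)$. By Lemma~\ref{lem:sublevel}, a subsequence of them converges to a controlled heat flow of cost at most $r$. Its density is $\bar\rho$. Its flux is $\bar\omega$, because the time-integrated fluxes converge. Thus $\limJ(\bar\rho,\bar\omega)\le r$.

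\emph{Ad} (2): Take the pairs given by Theorem~\ref{thm:main}(2) with $r=\limJ(\bar\rho,\bar\omega)$. Their densities and fluxes are relatively compact by Proposition~\ref{prop:compact}, and \eqref{eq:main} identifies the limit.
\end{proof}

\subsection{Optimality of the rate}
The lower bounds come from the finite speed of propagation.

\begin{prop}\label{prop:opt}
Let $\X=\T^d$ or $\R^d$. There is $c>0$ such that the following holds whenever $\eps(1+r)\le1$ and $\eps^2(1+r)\le T$.
\begin{enumerate}
\item There is a pair with $\bar\rho_0=\delta_0$ and $\limJ(\bar\rho,\bar\omega)=r$ such that $\sup_tW_1(\rho_t,\bar\rho_t)\ge c\,\eps(1+r)$ for every $(\sigma,j)$ of finite cost with $\rho_0=\delta_0$.
\item For every $\bar\rho_0\in\calP(\X)$ there is a pair starting from $\bar\rho_0$ with $\limJ(\bar\rho,\bar\omega)=r$ such that $\dT(\omega,\bar\omega)\ge c\,\eps r$ for every $(\sigma,j)$ of finite cost.
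\end{enumerate}
\end{prop}
\begin{proof}
Fix a unit vector $e$. Apply the constant control $a=2\sqrt{r/t}\,A_s^{1/2}e$ on $[0,t]$, and no control afterwards. The cost is $r$. Below, $\theta\le1$ is a small constant.

\emph{Ad} (1): Take $t=\theta^2\eps^2(1+r)$. Then $\bar\rho_t$ is the law of $\theta\eps(1+r)\,Y$ modulo $\mathsf Z$, where $Y$ is Gaussian with mean $2\sqrt{r/(1+r)}\,A_s^{1/2}e$ and covariance $2A_s/(1+r)$. Uniformly in $r$, we have $\bbE|Y|^2\ge c$ and $\bbE|Y|^4\le C$. The Paley-Zygmund and Markov inequalities give $c'>0$ such that $c'\le|Y|\le1/c'$ with probability at least $c'$. For $\theta\le c'/2$ it follows that
\[
 \int_\X\operatorname{dist}(x,0)\,d\bar\rho_t\ge c'^2\,\theta\eps(1+r)\,.
\]
On the other hand, $|\omega|\le\eps^{-1}\|b\|_\infty\rho$ gives $W_1(\rho_t,\delta_0)\le\|b\|_\infty\theta^2\eps(1+r)$. Choose $\theta$ small.

\emph{Ad} (2): We may assume $r>0$. Take $t=\theta^2\eps^2r$ and the constant field $g=a/|a|$. Then $\int_0^t\langle g,\bar\omega_{t'}\rangle\,dt'=|a|t\ge c\,\theta\eps r$, whereas $\int_0^t\langle g,\omega_{t'}\rangle\,dt'\le\|b\|_\infty\theta^2\eps r$. Again choose $\theta$ small.
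\end{proof}

\begin{rem}
In (2), the control may act on any time interval of length $t$, at the price of halving $c$. So for $r>0$ the order $\eps$ is not caused by an initial layer, and it does not improve for smooth or stationary data.
\end{rem}

\begin{rem}
On $\T^d$ we have $W_p^p\le C_pW_1$. For fixed $r>0$, Theorem~\ref{thm:main} thus gives the rate $\eps^{1/p}$ in $W_p$ for every $1\le p<\infty$, and this too is optimal. To see it, start from $\delta_0$ and let $t=\eps/(8\|b\|_\infty)$. The control $e_1/(2t)$ on $[0,t]$ costs at most $C/\eps$, and for small $\eps$ it brings most of the mass close to $e_1/2$. Mix this flow, with weight $c\,\eps r$, and the uncontrolled one. By convexity the mixture costs at most $r$. Every kinetic density starting from $\delta_0$ is supported, at time $t$, in the ball of radius $1/8$ around $0$. Hence $W_p^p(\rho_t,\bar\rho_t)\ge c_p\,\eps r$.
\end{rem}

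\section{Discussion}

For the FC system, Theorem~\ref{thm:main} says that the Cattaneo and Fourier laws have the same fluctuations of cost at most $r$, up to an error of order $(1+r)/V$. The error is measured in $W_1$ for the density and in total variation for the integrated flux, uniformly in time and in the initial measure. Because the cost does not increase in either direction, the estimate passes directly to minimisation problems. Fix $\sigma_0$ and $\bar\rho_0=\rho_0$, and let $\Psi$ be a bounded functional that is $1$-Lipschitz for the distance in \eqref{eq:main}. Only pairs of cost at most $2\|\Psi\|_\infty$ matter when minimising, so
\[
 \bigl|\inf(\scrI^\eps+\Psi)-\inf(\limJ+\Psi)\bigr|\le K\eps\,\bigl(1+2\|\Psi\|_\infty\bigr)\,.
\]

For $d\ge2$ the results concern the kinetic equation. As explained in \cite{MST22}, its moments do not in general close to an FC system. In these dimensions the rate is optimal, but we do not claim that the regularity required of $\curl g$ in $\dT$ is minimal. The proofs use bounded velocities, uniform ergodicity and translation invariance. They do not cover Maxwellian velocities, degenerate jump rates or coefficients that depend on the position.

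\end{document}
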